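\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental groups and the modular function]
{Fundamental group of simple $C^*$-algebras and the modular function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Nawata's theorem that $\mathbb{R}_+^\times$ is the
fundamental group of a nuclear, and also of a non-nuclear, separable simple stably
projectionless $C^*$-algebra with unique trace. Both examples are reduced crossed
products $C_0(G)\rtimes_r\Gamma$, where $\Gamma$ is a countable dense subgroup of
a non-unimodular group $G$. The trace comes from the left Haar measure, and right
translations scale it by the modular function. No classification theorem is used.
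\end{abstract}

\section{Introduction}
The fundamental group of a factor of type $\mathrm{II}_1$ goes back to Murray and
von Neumann \cite{MN}, who found it to be $\mathbb{R}_+^\times$ for the hyperfinite
factor. Nawata and Watatani \cite{NW} defined an analogous group $\mathcal{F}(A)$
for a unital simple $C^*$-algebra $A$ with a unique normalized trace, and showed
that it is countable when $A$ is separable. Nawata \cite{N} extended the definition
to $\sigma$-unital simple $C^*$-algebras whose densely defined lower semicontinuous
trace is unique up to a scalar. His main theorem \cite{N} (Theorem 4.17) says that
countability then fails: there are separable simple stably projectionless examples,
one nuclear and one non-nuclear, with $\mathcal{F}(A)=\mathbb{R}_+^\times$.

The proof in \cite{N} builds an inductive limit of Razak's building blocks and
checks that it is simple with unique trace. The classification theorem of Razak
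\cite{Raz} and Tsang \cite{Tsa} shows that this algebra absorbs certain AF algebras
from \cite{NW}, and these supply the elements of the fundamental group. The
non-nuclear example is its tensor product with $C_r^*(\mathbb{F}_n)$, which is
simple with unique trace by Powers' theorem \cite{Pow}. Nuclear examples can also be
obtained from flows. The crossed products $\mathcal{O}_n\rtimes\mathbb{R}$ of
Kishimoto and Kumjian \cite{KK1}, \cite{KK2} have a trace scaling dual action; this
route needs the simplicity theorem for such crossed products and the determination
of their traces. The crossed product by the horocycle flow of a compact hyperbolic
surface has its trace scaled by the geodesic flow (see \cite{Con} and \cite{Bas});
this route needs Hedlund's minimality theorem and Furstenberg's unique ergodicity
theorem.

In this paper we prove Nawata's theorem (Theorem \ref{thm:Main} below) with a
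dynamical system for which the corresponding facts are immediate. Let a countable
dense subgroup $\Gamma$ of a locally compact group $G$ act on $G$ by left
translation. The action is free. It is minimal because $\Gamma$ is dense, and its
invariant Radon measure is unique up to a scalar because Haar measure is. Right
translations commute with it and multiply this measure by the modular function.
The $ax+b$ group and its rational points give the nuclear example, and the product
with a compact group gives the non-nuclear one. Apart from basic facts on
$C^*$-algebras and Haar measure, the proof uses only two textbook results on
nuclearity, stated before Lemma \ref{lem:nuclear}.

The ingredients have earlier sources. The closest is a remark of Popa and Vaes
\cite{PV} (Section 5), who note in the setting of $\mathrm{II}_1$ factors and
equivalence relations that such translation actions put the range of the modular
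function into the fundamental group. The averaging in Lemma \ref{lem:average} is the
classical argument for free actions (compare \cite{EH} and \cite{Ell}); Cuntz and
Vershik \cite{CV} (Section 2) use it for dense subgroups of compact abelian groups.
That trace scaling excludes projections is known from \cite{Con} and \cite{KK1}, and
the separability argument we use for it is the one behind the countability result of
\cite{NW}. Our contribution is the choice of the $C^*$-algebras and the short proof
that results. We do not know of an earlier use of them for this purpose.

\section{Traces and Translation actions}\label{sec:pre}
A \textit{trace} on a $C^*$-algebra $B$ is an additive, positively homogeneous map
$\sigma:B_+\to[0,\infty]$ with $\sigma(z^*z)=\sigma(zz^*)$ for $z\in B$. (We put
$0\cdot\infty=0$.) It is \textit{densely defined} if it is finite on a dense subset
of $B_+$. We say that $B$ has \textit{unique trace} $\tau$ if $\tau$ is a nonzero
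densely defined lower semicontinuous trace and every such trace is a scalar multiple
of $\tau$. Let $\mathbb{K}$ be the compact operators on $\ell^2(\mathbb{N})$. The
formula $\hat{\tau}((b_{ij}))=\sum_i\tau(b_{ii})$ gives a densely defined lower
semicontinuous trace on $B\otimes\mathbb{K}$, which is faithful if $\tau$ is. For
$h\in(B\otimes\mathbb{K})_+$, put
\[
d_\tau(h)=\lim_{n\to\infty}\hat{\tau}(h^{1/n}),\qquad
B_h=\overline{h(B\otimes\mathbb{K})h}.
\]
If $B$ is simple and $\sigma$-unital with unique trace $\tau$, its
\textit{fundamental group} \cite{N} is
\[
\mathcal{F}(B)=\{d_\tau(h)/d_\tau(k)\in\mathbb{R}_+^\times :
h,k\in(B\otimes\mathbb{K})_+\setminus\{0\},\ B_h\cong B_k,\ d_\tau(k)<\infty\}.
\]
We call $B$ \textit{stably projectionless} if $0$ is the only projection in
$B\otimes\mathbb{K}$.

\begin{lem}\label{lem:finite}
Let $\sigma$ be a densely defined trace on $B$. If $f,k\in B_+$ and $kf=f$, then
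$\sigma(f)<\infty$.
\end{lem}
\begin{proof}
Take $b\in B_+$ with $\sigma(b)<\infty$ and $\|b-k\|\leq 1/2$. Since
$f^{1/2}kf^{1/2}=f$, we have $f\leq 2f^{1/2}bf^{1/2}$. Hence
$\sigma(f)\leq 2\sigma(b^{1/2}fb^{1/2})\leq 2\|f\|\sigma(b)$.
\end{proof}

Let $G$ be a second countable locally compact Hausdorff group with left Haar measure
$\mu$ and modular function $\Delta$, so that $\mu(Ug)=\Delta(g)\mu(U)$ for Borel
sets $U$. Let $\Gamma$ be a countable dense subgroup of $G$, regarded as a discrete
group. For each $x\in G$, represent $f\in C_0(G)$ and $s\in\Gamma$ on
$\ell^2(\Gamma)$ by
\[
\pi_x(f)\delta_t=f(tx)\delta_t,\qquad \pi_x(u_s)\delta_t=\delta_{st},
\]
and regard $f$ and $u_s$ as the resulting operators on
$\bigoplus_{x\in G}\ell^2(\Gamma)$. Then $u_sfu_s^*=f(s^{-1}\,\cdot\,)$, and the
reduced crossed product is
\[
A=A(G,\Gamma)=C_0(G)\rtimes_r\Gamma
=\overline{\mathrm{span}}\{fu_s: f\in C_0(G),\ s\in\Gamma\}.
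\]
It is separable, each $u_s$ is a unitary multiplier of $A$, and an approximate unit
of $C_0(G)$ is an approximate unit of $A$.

For $a\in A$, consider the matrix entries
$a_{t,r}(x)=\langle\pi_x(a)\delta_r,\delta_t\rangle$. For $a=fu_s$ this is $f(tx)$
if $t=sr$ and $0$ otherwise. By linearity and continuity, for every $a\in A$ we have
$a_{t,r}\in C_0(G)$ and
\begin{equation}\label{eq:entries}
a_{t,r}(x)=a_{tr^{-1},e}(rx).
\end{equation}
Put $E(a)=a_{e,e}$. Then $E:A\to C_0(G)$ is a conditional expectation with
$E(fu_s)=0$ for $s\neq e$. It is faithful because $a_{t,t}(x)=E(a)(tx)$.

\begin{pro}\label{pro:trace}
The formula $\tau(a)=\int_G E(a)\,d\mu$ defines a faithful densely defined lower
semicontinuous trace on $A$. For each $g\in G$, there is an automorphism $\rho_g$ of
$A$ with $\tau\circ\rho_g=\Delta(g)\tau$.
\end{pro}
\begin{proof}
The map $\tau$ is faithful since $E$ is faithful and $\mu$ has full support. It is
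lower semicontinuous by Fatou's lemma. It is finite on the elements $faf$ with
$a\in A_+$ and $f\in C_c(G)_+$, and these are dense in $A_+$. By \eqref{eq:entries},
\[
E(a^*a)(x)=\sum_{t\in\Gamma}|a_{t,e}(x)|^2,\qquad
E(aa^*)(x)=\sum_{r\in\Gamma}|a_{e,r}(x)|^2=\sum_{r\in\Gamma}|a_{r^{-1},e}(rx)|^2 .
\]
Integrating term by term and using the left invariance of $\mu$, we get
$\tau(a^*a)=\tau(aa^*)$.

Let $\rho_g$ be conjugation by the unitary that carries the $x$-th summand of
$\bigoplus_{x\in G}\ell^2(\Gamma)$ identically onto the $xg$-th one. Then
$\rho_g(fu_s)=f(\,\cdot\,g^{-1})u_s$. Thus $\rho_g$ is an automorphism of $A$ and
$E(\rho_g(a))(x)=E(a)(xg^{-1})$, which gives $\tau\circ\rho_g=\Delta(g)\tau$.
\end{proof}

\section{Simplicity and Uniqueness of the trace}
We keep the notation of Section \ref{sec:pre}. Both properties follow from one lemma.

\begin{lem}\label{lem:average}
Let $a\in A_+$, $f\in C_c(G)_+$ and $\varepsilon>0$. There are
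$f_1,\dots,f_n\in C_c(G)_+$ such that $\sum_i f_i^2=f^2$ and
\[
-\varepsilon f^2\leq\sum_{i=1}^n f_iaf_i-f^2E(a)\leq\varepsilon f^2 .
\]
\end{lem}
\begin{proof}
Approximate $a$ within $\varepsilon/2$ by a self-adjoint finite sum
$a'=\sum_s b_su_s$ with $b_s\in C_0(G)$, and put $b=a'-E(a')$. Then
$b=\sum_{s\in S}b_su_s$ for a finite set $S\subset\Gamma\setminus\{e\}$, and
$-\varepsilon\leq a-E(a)-b\leq\varepsilon$.

Since $sx\neq x$ for $s\in S$, each $x\in G$ has an open neighborhood $U$ with
$sU\cap U=\emptyset$ for all $s\in S$. Cover the support of $f$ by such sets
$U_1,\dots,U_n$. Choose $\chi_i\in C_c(G)_+$ supported in $U_i$ with
$\sum_i\chi_i=1$ on the support of $f$, and put $f_i=f\chi_i^{1/2}$. Then
$\sum_if_i^2=f^2$, and $f_iu_sf_i=f_i\,f_i(s^{-1}\,\cdot\,)u_s=0$ for $s\in S$.
Hence $f_ibf_i=0$, so
\[
\sum_i f_iaf_i-f^2E(a)=\sum_i f_i(a-E(a)-b)f_i .
\]
The right side lies between $-\varepsilon f^2$ and $\varepsilon f^2$.
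\end{proof}

\begin{pro}\label{pro:simple}
The $C^*$-algebra $A$ is simple and has unique trace $\tau$.
\end{pro}
\begin{proof}
Let $I$ be a nonzero closed ideal of $A$. Take a nonzero $a\in I_+$ and
$f\in C_c(G)_+$ with $k:=f^2E(a)\neq0$. Lemma \ref{lem:average} shows that $k$ is a
norm limit of elements of $I$. Hence $I$ contains $k$ and all its translates
$u_sku_s^*$. These functions have no common zero, because every orbit $\Gamma x$ is
dense in $G$. So the closed ideal $I\cap C_0(G)$ is all of $C_0(G)$. Thus $I$
contains an approximate unit of $A$, and $I=A$.

Let $\sigma$ be a densely defined lower semicontinuous trace on $A$. By Lemma
\ref{lem:finite} it is finite on $C_c(G)_+$, so it is given there by a Radon measure
$\nu$. For $f\in C_c(G)_+$, the function $g\mapsto\int f(g^{-1}x)\,d\nu(x)$ is
continuous on $G$. It is constant on $\Gamma$, by the trace identity for
$u_sf^{1/2}$, and hence constant on $G$. The uniqueness of Haar measure gives
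$\nu=c\mu$ for some $c\in[0,\infty)$.

Now let $a\in A_+$, $f\in C_c(G)_+$ and $\varepsilon>0$, and take $f_1,\dots,f_n$
from Lemma \ref{lem:average}. The trace identity gives
\[
\sigma(faf)=\sigma(a^{1/2}f^2a^{1/2})=\sum_i\sigma(a^{1/2}f_i^2a^{1/2})
=\sigma\Bigl(\sum_if_iaf_i\Bigr).
\]
Hence $\sigma(faf)$ differs from $\sigma(f^2E(a))=c\tau(faf)$ by at most
$\varepsilon\sigma(f^2)$. As $\sigma(f^2)<\infty$ and $\varepsilon$ is arbitrary,
$\sigma(faf)=c\tau(faf)$.

Finally, let $f$ run through an approximate unit of positive contractions in
$C_c(G)$. Then $faf\to a$ and $\sigma(faf)=\sigma(a^{1/2}f^2a^{1/2})\leq\sigma(a)$,
so $\sigma(faf)\to\sigma(a)$ by lower semicontinuity. Likewise
$\tau(faf)\to\tau(a)$. Therefore $\sigma=c\tau$.
\end{proof}

\section{Fundamental groups}
\begin{pro}\label{pro:modular}
If $\Delta(G)=\mathbb{R}_+^\times$, then $A=A(G,\Gamma)$ is stably projectionless
and $\mathcal{F}(A)=\mathbb{R}_+^\times$.
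\end{pro}
\begin{proof}
The automorphism $\hat{\rho}_g=\rho_g\otimes\mathrm{id}$ of $A\otimes\mathbb{K}$
multiplies $\hat{\tau}$, and hence $d_\tau$, by $\Delta(g)$. Take a nonzero
$f\in C_c(G)_+$ and put $k=f\otimes e_{11}$. Then
$d_\tau(k)=\mu(\{x:f(x)>0\})\in(0,\infty)$, and $\hat{\rho}_g$ maps $A_k$
isomorphically onto $A_{\hat{\rho}_g(k)}$. Thus
$\Delta(g)=d_\tau(\hat{\rho}_g(k))/d_\tau(k)\in\mathcal{F}(A)$ for all $g\in G$.

Suppose that $p$ is a nonzero projection in $A\otimes\mathbb{K}$. Then
$0<\hat{\tau}(p)<\infty$ by faithfulness and Lemma \ref{lem:finite}, so the traces
of the projections $\hat{\rho}_g(p)$ take every value in $\mathbb{R}_+^\times$.
Projections with different traces are not Murray--von Neumann equivalent, and so
their distance is at least $1$. This contradicts the separability of
$A\otimes\mathbb{K}$.
\end{proof}

Recall that a $C^*$-algebra is nuclear if its identity map is a point-norm limit of
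maps that factor through matrix algebras by completely positive contractions. We
use two standard results.
\begin{itemize}
\item[(a)] The reduced crossed product of a nuclear $C^*$-algebra by an amenable
discrete group is nuclear; see \cite{BO} (Theorem 4.2.6).
\item[(b)] If $\Lambda$ is a discrete group and $C_r^*(\Lambda)$ is nuclear, then
$\Lambda$ is amenable. This is due to Lance \cite{Lan}; see also \cite{BO}
(Theorem 2.6.8).
\end{itemize}

\begin{lem}\label{lem:nuclear}
If $\Gamma$ has a non-amenable subgroup $\Lambda$ whose closure $L$ in $G$ is
compact, then $A=A(G,\Gamma)$ is not nuclear.
\end{lem}
\begin{proof}
By (b), it suffices to factor the identity map of $C_r^*(\Lambda)$ through $A$ by
completely positive contractions. Choose $f\in C_c(G)$ with $0\leq f\leq1$ and $f=1$
on $L$. The restriction of $u$ to $\Lambda$ is a multiple of the left regular
representation $\lambda$ of $\Lambda$. So $\varphi(\lambda_s)=fu_sf$ defines a
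completely positive contraction $\varphi:C_r^*(\Lambda)\to A$.

Let $V:\ell^2(\Lambda)\to\ell^2(\Gamma)$ be the inclusion and $m$ the Haar
probability measure of $L$. The weak integral
\[
\psi(a)=\int_LV^*\pi_x(a)V\,dm(x)
\]
defines a completely positive contraction $\psi:A\to B(\ell^2(\Lambda))$. For
$k\in C_0(G)$, $s\in\Gamma$ and $t,r\in\Lambda$, the $(t,r)$ entry of $\psi(ku_s)$
is $\int_Lk(tx)\,dm(x)=\int_Lk\,dm$ if $t=sr$, and is $0$ otherwise. Thus
$\psi(ku_s)=(\int_Lk\,dm)\lambda_s$ for $s\in\Lambda$, and $\psi(ku_s)=0$ for
$s\notin\Lambda$. Hence $\psi(A)\subset C_r^*(\Lambda)$. For $s\in\Lambda$, the
function $f\,f(s^{-1}\,\cdot\,)$ equals $1$ on $L$, so
$\psi(\varphi(\lambda_s))=\lambda_s$.
\end{proof}

\begin{thm}\label{thm:Main}
There are separable simple stably projectionless $C^*$-algebras $A_1$ and $A_2$,
each with a densely defined lower semicontinuous trace that is unique up to a scalar
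multiple, such that $A_1$ is nuclear, $A_2$ is not nuclear, and
$\mathcal{F}(A_1)=\mathcal{F}(A_2)=\mathbb{R}_+^\times$.
\end{thm}
\begin{proof}
Let $G_1=\{(\alpha,\beta):\alpha>0,\ \beta\in\mathbb{R}\}$ with the product
$(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\alpha\beta'+\beta)$. Its left Haar
measure is $\alpha^{-2}\,d\alpha\,d\beta$. Right translation by $(t,0)$ is
$(\alpha,\beta)\mapsto(t\alpha,\beta)$, so $\Delta(t,0)=t^{-1}$ for $t>0$. The
subgroup $\Gamma_1=G_1\cap\mathbb{Q}^2$ is countable and dense. It is solvable, hence
amenable, and $A_1=A(G_1,\Gamma_1)$ is nuclear by (a).

The group $\Lambda=SL_2(\mathbb{Z})$ contains $\mathbb{F}_2$, so it is not amenable.
Reduction modulo $n$ embeds it in the compact metrizable group
$\prod_{n\geq2}SL_2(\mathbb{Z}/n\mathbb{Z})$; let $L$ be its closure there. Put
$G_2=G_1\times L$ and $\Gamma_2=\Gamma_1\times\Lambda$. Then $\Gamma_2$ is countable
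and dense in $G_2$, and $\Delta((t,0),e)=t^{-1}$. By Lemma \ref{lem:nuclear},
$A_2=A(G_2,\Gamma_2)$ is not nuclear.

In both cases the modular function is onto $\mathbb{R}_+^\times$, and Propositions
\ref{pro:simple} and \ref{pro:modular} give the remaining assertions.
\end{proof}

\begin{rem}
The automorphisms $\rho_{(e^t,0)}$, $t\in\mathbb{R}$, form a point-norm continuous
flow on $A_1$ that multiplies $\tau$ by $e^{-t}$, and likewise on $A_2$. We do not
claim that $A_1$ is isomorphic to the inductive limit constructed in \cite{N}.
\end{rem}

The proof of Theorem \ref{thm:Main} is complete, and it did not use the fact that
$\mathcal{F}(B)$ is always a group. That fact is proved in \cite{N} (Theorem 4.3) by
means of Picard groups. We close with a direct argument. It needs one standard
result (see \cite{CZ}, and \cite{Ped}, Section 5.2): the densely defined lower
semicontinuous traces on a simple $C^*$-algebra correspond bijectively, by
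restriction, to those on any nonzero hereditary $C^*$-subalgebra.

\begin{pro}
If $B$ is a simple $\sigma$-unital $C^*$-algebra with unique trace $\tau$, then
$\mathcal{F}(B)$ is a subgroup of $\mathbb{R}_+^\times$.
\end{pro}
\begin{proof}
By the result just quoted, $B\otimes\mathbb{K}$ and each $B_h$ with $h\neq0$ have
unique trace $\hat{\tau}$, which is faithful by simplicity. So an isomorphism
$\theta:B_k\to B_h$ multiplies $\hat{\tau}$, and hence $d_\tau$, by a constant
$c(\theta)\in\mathbb{R}_+^\times$. Since $d_\tau(h)$ is the supremum of $\hat{\tau}$
on the positive contractions of $B_h$, we have $d_\tau(h)=c(\theta)d_\tau(k)$. Thus
$\mathcal{F}(B)$ is the set of all $c(\theta)$ with $0<d_\tau(k)<\infty$. This set is
closed under inverses. It contains $1$, because for a nonzero $b\geq0$ of finite
trace and $0<\varepsilon<\|b\|$ we have
$0<d_\tau((b-\varepsilon)_+)\leq\hat{\tau}(b)/\varepsilon$.

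Let $\theta:B_k\to B_h$ and $\theta':B_{k'}\to B_{h'}$ be two such isomorphisms. By
simplicity there is a nonzero $z\in k'(B\otimes\mathbb{K})h$. Put $x=z^*z\in B_h$
and $y=zz^*\in B_{k'}$. Conjugation by the partial isometry in the polar
decomposition of $z$ is a trace preserving isomorphism of $B_x$ onto $B_y$. The
composition
\[
B_{\theta^{-1}(x)}\xrightarrow{\ \theta\ }B_x\longrightarrow B_y
\xrightarrow{\ \theta'\ }B_{\theta'(y)}
\]
multiplies $\hat{\tau}$ by $c(\theta)c(\theta')$, and
$0<d_\tau(\theta^{-1}(x))\leq d_\tau(k)<\infty$. Hence
$c(\theta)c(\theta')\in\mathcal{F}(B)$.
\end{proof}

\end{document}
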